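\documentclass[11pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\ann}{\mathcal{A}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\tphi}{\tilde\phi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The optimal loss of decay in the gluing of higher spin fields}
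\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Joudioux, extending work of Beig and Chru\'sciel, showed that a solution of the spin-$s$ constraint on $\R^3$ can be shielded across a layer of fixed thickness around any open set, at the cost of $2s-1$ powers of the radius. We lower this loss to $\lfloor s\rfloor$ for all open sets at the half-integer weights closest to the Coulomb rate, and to $\lfloor s\rfloor-\frac12$ for smooth cones at all weights outside a discrete set. Both values are optimal, also for layers whose thickness grows like a power of the radius. For arbitrary open sets a condition on the weight is necessary: at fast decay rates the loss $2s-1$ does occur. The main tool is a local positivity property of the projector onto the solutions of the constraint.
\end{abstract}
\maketitle

\section*{Introduction}

In \cite{BC}, Beig and Chru\'sciel gave a short construction, for Maxwell fields and linearised gravity, of the shielding discovered by Carlotto and Schoen \cite{CS} for the Einstein equations. Joudioux \cite{Jou} extended it to the constraint
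\[
D^{AB}\phi_{AB\dots F}=0
\]
for massless fields of any spin $s\geq1$. By a theorem of Andersson, B\"ackdahl and Joudioux \cite{ABJ}, a solution in the weighted space $H^k_\delta$, $\delta\notin\Z$, has the form $\G\psi$, with $\G$ a differential operator of order $2s-1$. Cutting off $\psi$ gives a solution $\tphi$ which equals $\phi$ on a prescribed open set $\Omega$ and vanishes outside a neighbourhood of it. If the gluing layer has thickness $\eps\jx$, no decay is lost \cite[Proposition 4.2]{Jou}. If it has thickness $\eps$, the result is $\tphi\in H^k_{\delta+k+2s-1}$ \cite[Proposition 4.1]{Jou}.

Gluing across conical regions is by now well understood. Optimal decay for the Einstein constraints was obtained in \cite{ACR,MT,LL}. Solutions with controlled support of general underdetermined systems are constructed by Delay \cite{Del}, Hintz \cite{Hin}, and Isett, Mao, Oh and Tao \cite{IMOT}. Thinner regions have been treated for the Einstein constraints in particular geometries: Mao and Tao \cite{MT} construct data supported in degenerate sectors, and Martinian \cite{Mar} gives quantitative bounds on thin hyperbolic annuli. To our knowledge, the exponent $2s-1$ has been neither improved nor shown to be necessary. It comes from the order of $\G$, so one might expect it to be optimal.

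We show that about half of it can be saved. Consider a layer of thickness $\eps\jx^a$, with $0\le a<1$. We say that the \emph{loss} is at most $\lambda$ if every solution in $H^k_\delta$, $k\geq1$, can be shielded by a solution
\[
\tphi\in H^k_{\delta+(1-a)(k+\lambda)} .
\]
Thus \cite{Jou} gives the loss $2s-1$ for $a=0$. Our results are as follows.
\begin{itemize}
\item For \emph{every open set}, the loss is at most $\lfloor s\rfloor$ when $\delta\in\frac12+\Z$ and $|\delta+s+1|\le\frac12$. The norm of $\tphi$ is $O(\eps^{-k-\lfloor s\rfloor})$, uniformly in $\Omega$ (Theorem \ref{th:open}). For $a=0$, the weight obtained in \cite{Jou} is lowered on the whole range $-2s-\frac12<\delta\le-\frac52$.
\item For \emph{smooth cones}, the loss is at most $\lfloor s\rfloor-\frac12$ for all $\delta$ outside a discrete set. If $k\ge2$, then $\tphi=O(|x|^{\delta+(1-a)\lfloor s\rfloor})$ (Theorem \ref{th:cone}).
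\item These exponents are optimal. Moreover, the first result cannot hold for all weights: for $a=0$ and $\delta\le\frac12-4s$, a periodic stack of slabs forces the loss $2s-1$ (Theorem \ref{th:sharp}).
\end{itemize}
For arbitrary open sets at the remaining weights, we do not determine the best loss.

For linearised gravity, the first result covers the weights $-\frac52$ and $-\frac72$. In particular, Weyl fields in the class $H^k_{-7/2}$ of Christodoulou and Klainerman \cite{CK} can be shielded around any open set with finite Bel--Robinson energy. The second result applies to the slab example of \cite{BC}, where data of size $1/r$ were shielded with a possible growth $r^2\ln r$. We obtain $r^{1+\eta}$ for any $\eta>0$, and the exponent $1$ cannot be lowered.

For arbitrary open sets we argue by duality, as is customary in gluing since Corvino \cite{Cor} (see also \cite{Del}). The dual estimate is usually a Korn inequality on the gluing region, whose constant depends on the geometry. We replace it by the following observation. If $\Pi$ is the orthogonal projector onto solutions of the constraint, then $(-\Delta)^{\lfloor s\rfloor}\Pi$ is a nonnegative differential operator which annihilates pure gauge fields. On a truncated pure gauge field, its quadratic form is therefore an integral over the layer alone, and taking the square root halves the order. To reach slower decay rates we also use spin raising by twistors \cite[Section 6.4]{PR}, written in the ladder representation of massless fields \cite{MaTo}. For cones, we choose a gauge in which the potential vanishes to high order on the boundary.

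Section \ref{sec:prel} fixes the notation, and Section \ref{sec:pot} recalls what we need from \cite{ABJ}. Section \ref{sec:twist} studies the twistor operator near the gluing layer. The gluing theorems and their optimality are in Section \ref{sec:glue}. A smoothing procedure is described in the appendix.

\section{Preliminaries}\label{sec:prel}

Throughout, $s\geq1$ is an integer or a half-integer, and
\[
\mu=\lfloor s\rfloor,\qquad \nu=2s-1-\mu .
\]

\subsection{Space spinors}
Let $S_n$ be the space of symmetric spinors of valence $n$, with the Hermitian product of $(\C^2)^{\otimes n}$. We identify $v\in S_n$ with the homogeneous polynomial $v(\pi)=v_{A\dots F}\pi^A\cdots\pi^F$ in $\pi=(X,Y)\in\C^2$. Put $z=x_1+\ii x_2$. In a suitable frame, and up to a constant factor, the twistor operator $\xi\mapsto D_{(AB}\xi_{C\dots F)}$ is
\[
\T=XY\,\partial_3+X^2\,\partial_{\bar z}-Y^2\,\partial_z .
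\]
It maps $S_{n-2}$-valued fields to $S_n$-valued fields and obeys the Leibniz rule. Replacing $\partial$ by $\zeta$ gives the multiplication by
\[
q_\zeta=\zeta_3XY+\tfrac12(\zeta_1+\ii\zeta_2)X^2-\tfrac12(\zeta_1-\ii\zeta_2)Y^2 .
\]
The constraint is $\dv\phi=0$, where $\dv=-\T^*$. A \emph{solution} is an $S_{2s}$-valued field which satisfies it in the sense of distributions.

Multiplication by $q_\zeta$ is injective for every $\zeta\in\C^3\setminus\{0\}$. This has a standard consequence: \emph{if $\T\xi=0$ on a connected open set, then $\xi$ is a polynomial there}. Indeed, the maximal minors of $\T$ annihilate $\xi$ by Cramer's rule, and by the Nullstellensatz the ideal they generate contains a power of each $\partial_i$.

\subsection{Weighted Sobolev spaces}
Let $\jx=(1+|x|^2)^{1/2}$, and let $\|\cdot\|$ be the norm of $L^2(\R^3)$. As in \cite{Bar,Jou}, the space $H^k_\delta$ is defined by the norm
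\[
\|\phi\|_{k,\delta}^2=\sum_{\ell\le k}\big\|\jx^{\ell-\delta-3/2}D^\ell\phi\big\|^2 .
\]
Its elements satisfy $D^\ell\phi=O(|x|^{\delta-\ell})$ for $\ell\le k-2$ \cite[Theorem 1.2]{Bar}. We write $|D|^j$ for the Fourier multiplier $|\zeta|^j$.

\subsection{Gluing layers}
Fix $0<\eps\le1$ and $0\le a\le1$. The thickness of the layer and its relative thickness are
\[
w(x)=\eps\jx^a,\qquad \sigma(x)=w(x)/\jx\le1 .
\]
The function $w$ is $1$-Lipschitz, and $|D^iw|\le C_iw^{1-i}$. For a nonempty open set $\Omega$, put
\[
\varrho(x)=\frac{\dist(x,\Omega)}{w(x)},\qquad \Omega_w=\{\varrho<1\},\qquad N=\{\tfrac13\le\varrho\le\tfrac23\}.
\]

\begin{definition}
A \emph{shielding} of a solution $\phi$ is a solution $\tphi\in L^2_{\rm loc}$ which equals $\phi$ on $\Omega$ and vanishes outside $\Omega_w$.
\end{definition}

Two solutions $\phi_1,\phi_2$ are glued by adding to $\phi_2$ a shielding of $\phi_1-\phi_2$. We measure shieldings by
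\[
[\tphi]_{k,\delta,\lambda}=\sum_{\ell\le k}\|\sigma^{\lambda+\ell}D^\ell\tphi\|_{0,\delta-\ell}.
\]
Since $\sigma\le1$, this controls the norm used in the introduction:
\begin{equation}\label{eq:norms}
\|\tphi\|_{k,\delta+(1-a)(k+\lambda)}\le\eps^{-k-\lambda}[\tphi]_{k,\delta,\lambda}.
\end{equation}

The Lipschitz bounds on $w$ and on the distance give
\begin{equation}\label{eq:rho}
\frac{10\varrho(x)-1}{11}\le\varrho(y)\le\frac{10\varrho(x)+1}{9}\qquad\text{if }|x-y|\le \frac{w(x)}{10}.
\end{equation}
Fix $\rho\in C_c^\infty(B(0,\frac1{10}))$ with integral $1$, and define
\[
\chi(x)=\int_{\{\varrho<1/2\}}\rho\Big(\frac{x-y}{w(x)}\Big)\frac{dy}{w(x)^3}.
\]
By \eqref{eq:rho}, $\chi=1$ where $\varrho\le\frac13$ and $\chi=0$ where $\varrho\ge\frac23$. Moreover $|D^i\chi|\le C_iw^{-i}$, with $C_i$ independent of $\Omega$, $\eps$ and $a$.

\section{Potentials and the projector onto solutions}\label{sec:pot}

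We use the following results, which are Lemma 3.3, Proposition 4.6 and Equations (2.2a), (2.2b) of \cite{ABJ}. They are also recalled in \cite{Jou}.

\begin{proposition}[Andersson, B\"ackdahl, Joudioux]\label{prop:ABJ}
There is a homogeneous constant coefficient operator $\G$ of order $2s-1$ on $S_{2s}$-valued fields with the following properties.
\begin{enumerate}
\item $\G\T=0$ and $\dv\G=0$, and the corresponding sequence of symbols is exact at every real $\zeta\neq0$.
\item If $\delta\notin\Z$ and $k\ge1$, every solution $\phi\in H^k_\delta$ equals $\G\psi$ for some $\psi$ with
\[
\|\psi\|_{k+2s-1,\delta+2s-1}\le C\|\phi\|_{k,\delta}.
\]
\end{enumerate}
Furthermore, for each valence $n\ge2$ there is a homogeneous constant coefficient operator $\mathcal F$ of order $2\lfloor n/2\rfloor-2$ such that
\begin{equation}\label{eq:P}
\PP=(-\Delta)^{\lfloor n/2\rfloor}-\T\mathcal F\dv
\end{equation}
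satisfies $\dv\PP=0$ on $S_n$-valued fields.
\end{proposition}

For real $\zeta\ne0$, let $\Pi(\zeta)$ be the orthogonal projector of $S_n$ onto $(q_\zeta S_{n-2})^\perp$, and let $\Pi$ be the associated Fourier multiplier. The symbol of $\PP$ takes its values in $(q_\zeta S_{n-2})^\perp$, and that of $\T\mathcal F\dv$ in $q_\zeta S_{n-2}$. Hence
\begin{equation}\label{eq:PPi}
\PP=|D|^{2\lfloor n/2\rfloor}\,\Pi .
\end{equation}
So $\PP$ is a nonnegative differential operator, and $\PP\T=0$.

For $n=2s$, the operator $\PP$ allows us to smooth a solution at the scale $w$. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:smooth}
There are operators $\EE$ and $\RR$ on $S_{2s}$-valued distributions, with kernels supported in $|x-y|\le w(x)/10$, such that $\RR u=u-\PP\EE u$ whenever $\dv u=0$. For any weight $\omega=\jx^j\sigma^\lambda$, they satisfy
\begin{align}
\big\|\omega w^\ell D^\ell\RR\,\partial^\alpha(\omega^{-1}w^{|\alpha|}g)\big\|&\le C\|g\|,\label{eq:R}\\
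\sum_{i\le\ell+2\mu}\|\omega w^{i-2\mu}D^i\EE u\|&\le C\sum_{i\le\ell}\|\omega w^iD^iu\|,\label{eq:E}
\end{align}
with $C$ independent of $\eps$ and $a$.
\end{lemma}

\section{The twistor operator near the gluing layer}\label{sec:twist}

\subsection{Arbitrary open sets}
The constants in this subsection do not depend on $\Omega$, $\eps$ or $a$. We begin with the positivity argument.

\begin{lemma}\label{lem:pos}
Let $n\ge2$ and $p\ge\lfloor n/2\rfloor$ be integers. For $\xi\in C_c^\infty(\R^3;S_{n-2})$,
\[
\big\||D|^p\,\Pi(\chi\T\xi)\big\|\le C\sum_{i\le2p}\|w^{i-p}D^i\T\xi\|_{L^2(N)} .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:PPi}, $Q=|D|^{2p}\Pi$ is a homogeneous differential operator of order $2p$, and $Q\T=0$. The square of the left-hand side is therefore
\[
\int\langle\chi\T\xi,Q(\chi\T\xi)\rangle=\int\langle\chi\T\xi,[Q,\chi]\T\xi\rangle .
\]
Every term of the commutator contains a derivative of $\chi$, and so is supported in $N$. The integral is thus at most $C\sum_{i<2p}\int_Nw^{i-2p}|\T\xi|\,|D^i\T\xi|$. We conclude by the Cauchy--Schwarz inequality.
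\end{proof}

To control lower powers of $|D|$ we raise the spin. The $S_1$-valued fields
\[
K_1=x_3X-\bar zY,\qquad K_2=-x_3Y-zX
\]
satisfy $\T K_1=\T K_2=0$. Hence multiplication by $K^\beta=K_1^{\beta_1}K_2^{\beta_2}$ commutes with $\T$.

\begin{lemma}\label{lem:raise}
Let $0\le j<\mu$ be an integer and $m=2s-1-2j$. For $\eta\in C_c^\infty(\R^3;S_{2s})$,
\[
\big\||D|^j\,\Pi\eta\big\|\le C\sum_{|\beta|=m}\big\||D|^{j+m}\,\Pi(K^\beta\eta)\big\| .
\]
\end{lemma}

\begin{proof}
Let $h:\C^2\to\R^3$ be the Hopf map, given by $h_1+\ii h_2=-2\bar XY$ and $h_3=|X|^2-|Y|^2$. It satisfies
\[
|h(\pi)|=|\pi|^2,\qquad q_{h(\pi)}(\pi)=0,\qquad x\cdot h(\pi)=\bar XK_1+\bar YK_2 .
\]
By rotation invariance and homogeneity, it sends the Lebesgue measure to a multiple of $|\zeta|^{-1}d\zeta$.

For $\zeta\ne0$, choose $\pi_\pm$ with $h(\pi_\pm)=\pm\zeta$. These two spinors are orthogonal, and $q_\zeta S_{n-2}$ consists of the elements of $S_n$ which vanish at both. Evaluation at $\pi_\pm$ is the scalar product with $\bar\pi_\pm^{\otimes n}$. These vectors are orthogonal and have length $|\zeta|^{n/2}$, so
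\[
|\zeta|^n|\Pi(\zeta)v|^2=|v(\pi_+)|^2+|v(\pi_-)|^2,\qquad v\in S_n .
\]
To a test field $\eta$ of valence $n$ we associate two Schwartz functions on $\C^2$,
\[
f_\pm[\eta](\pi)=\int_{\R^3}e^{\mp\ii x\cdot h(\pi)}\,\eta(x)(\pi)\,dx .
\]
The preceding remarks give, for $0\le b\le n-1$,
\begin{equation}\label{eq:hopf}
\sum_\pm\int_{\C^2}|\pi|^{-2b}\big|f_\pm[\eta]\big|^2=c\,\big\||D|^{(n-1-b)/2}\,\Pi\eta\big\|^2 .
\end{equation}
Since $\eta$, $K_1$ and $K_2$ are holomorphic in $\pi$, we also have
\[
\partial_{\bar\pi}^\beta f_\pm[\eta]=(\mp\ii)^{|\beta|}f_\pm[K^\beta\eta].
\]
Apply \eqref{eq:hopf} to $\eta$ with $(n,b)=(2s,m)$, and to $K^\beta\eta$ with $(n,b)=(2s+m,0)$. The lemma is reduced to
\begin{equation}\label{eq:hardy}
\big\||\pi|^{-m}f\big\|_{L^2(\C^2)}\le C\sum_{|\beta|=m}\|\partial_{\bar\pi}^\beta f\|_{L^2(\C^2)},\qquad f=f_\pm[\eta].
\end{equation}

We have $f(e^{\ii t}\pi)=e^{2\ii st}f(\pi)$. A derivative $g=\partial_\pi^\alpha\partial_{\bar\pi}^\beta f$ of order less than $m$ satisfies the same relation with $2s$ replaced by $2s-|\alpha|+|\beta|\ge1$. Differentiating at $t=0$ gives $|g|\le|\pi|\,|\nabla g|$. By iteration, $|f|\le C|\pi|^m|\nabla^mf|$ pointwise. Finally, the symbols of $\partial_{\bar X}$ and $\partial_{\bar Y}$ have no common real zero except the origin. By Plancherel's theorem, $\|\nabla^mf\|_{L^2}$ is then bounded by the right-hand side of \eqref{eq:hardy}.
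\end{proof}

\begin{proposition}\label{prop:key}
Let $j\in\{0,\dots,2s-1\}$, $\lambda=\max(j,2s-1-j)$ and $\omega=\jx^j\sigma^\lambda$. For $\xi\in C_c^\infty(\R^3;S_{2s-2})$,
\[
\big\||D|^j\,\Pi(\chi\T\xi)\big\|\le C\sum_{|\alpha|\le2\lambda}\big\|\omega^{-1}w^{|\alpha|}\partial^\alpha\T\xi\big\|_{L^2(N)} .
\]
\end{proposition}

\begin{proof}
Note that $\omega^{-1}=\jx^{\lambda-j}w^{-\lambda}$. If $j\ge\mu$, then $\lambda=j$ and this is Lemma \ref{lem:pos}.

If $j<\mu$, then $\lambda=j+m$ with $m=2s-1-2j$. We apply Lemma \ref{lem:raise} to $\eta=\chi\T\xi$. The field $K^\beta\eta=\chi\T(K^\beta\xi)$ has valence $2s+m=2\lambda+1$, so Lemma \ref{lem:pos} applies to it with $p=\lambda$. Since $w\le\jx$,
\[
w^i|D^i(K^\beta\T\xi)|\le C\jx^m\sum_{l\le i}w^l|D^l\T\xi| ,
\]
and the estimate follows.
\end{proof}

\subsection{Cones}
A \emph{smooth cone} $\cone$ is the open cone over a smoothly bounded open subset of $S^2$ with nonempty boundary $\Gamma$. Near $\partial\cone$ we use the coordinates $(\tau,y,\theta)$. Here $\tau=\ln|x|$, $y$ is the arc length on $\Gamma$, and $\theta$ is the signed distance to $\Gamma$ on $S^2$, positive outside the cone. If $e_\tau,e_y,e_\theta$ is the associated orthonormal frame, then
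\[
e^\tau\T=q_{e_\theta}\partial_\theta+q_{e_\tau}\partial_\tau+J(y,\theta)\,q_{e_y}\partial_y,\qquad J(y,0)=1 .
\]
The coefficients do not depend on $\tau$. In terms of $\xi_l=\partial_\theta^l\xi|_{\theta=0}$,
\begin{equation}\label{eq:jets}
\partial_\theta^i(e^\tau\T\xi)\big|_{\theta=0}=q_{e_\theta}\xi_{i+1}+(q_{e_\tau}\partial_\tau+q_{e_y}\partial_y)\xi_i+\sum_{l\le i}B_{il}\,\xi_l ,
\end{equation}
where $B_{il}$ is a differential operator on $\R\times\Gamma$ of order at most $\min(1,i-l)$. Let $A_p$ be the operator which sends $(\xi_0,\dots,\xi_p)$ to the expressions \eqref{eq:jets} for $0\le i<p$. It has $(p+1)(2s-1)$ scalar unknowns and $p(2s+1)$ scalar equations. The difference is $2s-1-2p$, which is nonnegative for $p=\nu$ and positive for $p=\mu-1$. These two facts lead to the upper and the lower bound respectively.

\begin{lemma}\label{lem:gauge}
There is a closed discrete set $\mathcal Z\subset\R$, containing $\Z$ and depending only on $s$ and $\cone$, with the following property. If $\delta\notin\mathcal Z$, $M\ge2s$ and $\psi\in H^M_{\delta+2s-1}$, then there is $\xi\in H^{M+1}_{\delta+2s}$ such that the derivatives of $\psi-\T\xi$ of order less than $\nu$ vanish on $\partial\cone\cap\{|x|>3\}$.
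\end{lemma}

\begin{proof}
We may assume that $\nu\ge1$. Put $\gamma=\delta+2s$. On $|x|>1$, the norm of $H^M_\gamma$ is equivalent to that of $e^{\gamma\tau}H^M(\R_+\times S^2)$. Let $\kappa(\tau)$ be smooth, equal to $0$ for $\tau\le0$ and to $1$ for $\tau\ge1$. By the trace theorem,
\[
g_i=\partial_\theta^i(\kappa e^\tau\psi)\big|_{\theta=0}\in e^{\gamma\tau}H^{M-i-1/2}(\R\times\Gamma),\qquad 0\le i<\nu .
\]
We solve $A_\nu(\xi_0,\dots,\xi_\nu)=(g_i)$ with $\xi_l\in e^{\gamma\tau}H^{M-l+1/2}(\R\times\Gamma)$. If $s$ is not an integer, then $2\nu=2s-1$ and the system is square. If $s$ is an integer, then $2\nu=2s-2$, and we make it square by adding the scalar equation $\langle\xi_0,q_{e_\theta}^\nu\rangle=0$, with target space $e^{\gamma\tau}H^{M+1/2}$.

With these Sobolev orders the system is elliptic in the sense of Douglis and Nirenberg. Indeed, the entry $(i,l)$ is allowed the order $i+1-l$, so the $B_{il}$ are of lower order. An element of the kernel of the principal symbol at a real tangent vector $\zeta\ne0$ satisfies $q_{e_\theta}\xi_{i+1}=-\ii q_\zeta\xi_i$ for $i<\nu$. Hence
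\[
q_{e_\theta}^\nu\,\xi_\nu=(-\ii q_\zeta)^\nu\xi_0 .
\]
The roots of $q_\zeta$ are the spinors $\pi$ with $h(\pi)$ parallel to $\zeta$, so $q_\zeta$ and $q_{e_\theta}$ are coprime. Thus $q_{e_\theta}^\nu$, of degree $2\nu$, divides $\xi_0$, of degree $2s-2$. This forces $\xi_0=0$, by degree if $s$ is not an integer and by the added equation otherwise. All the $\xi_l$ then vanish.

A translation invariant Douglis--Nirenberg elliptic system on $\R\times\Gamma$, with $\Gamma$ a closed manifold, is an isomorphism between the corresponding Sobolev spaces with weight $e^{\gamma\tau}$, for all $\gamma$ outside a closed discrete set. This set is unchanged by a common shift of the orders. See \cite{AV} and \cite[Sections 1 and 2]{LM}; half-integer orders follow by interpolation. We let $\mathcal Z$ consist of $\Z$ and of the $\delta$ for which $\delta+2s$ is exceptional.

For $\delta\notin\mathcal Z$ we obtain the $\xi_l$. By the converse of the trace theorem, they are the normal derivatives of a field in $e^{\gamma\tau}H^{M+1}(\R\times S^2)$. Its product with $\kappa$ is the required $\xi$.
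\end{proof}

\begin{lemma}\label{lem:test}
Let $\ann=\{1<|x|<2\}$. There are $\xi\in C_c^\infty(\ann;S_{2s-2})$ and a solution $\phi_0\in C_c^\infty(\ann;S_{2s})$ such that
\[
|\T\xi(x)|\le C\dist(x,\partial\cone)^{\mu-1},\qquad \int_\cone\langle\phi_0,\T\xi\rangle=1 .
\]
\end{lemma}

\begin{proof}
The first order system $A=A_{\mu-1}$ has $n_1$ unknowns and $n_2<n_1$ equations. We find a compactly supported element of its kernel by a counting argument in the manner of Gromov \cite[Section 2.3.8]{Gro}. In a coordinate patch of $\partial\cone\cap\ann$, consider
\[
Qf=\sum_{|\alpha|\le L}\partial^\alpha(c_\alpha f),
\]
where $f$ is scalar and the $c_\alpha$ take values in $\C^{n_1}$. Write $A\partial^\alpha=\sum_{|\beta|\le L+1}\partial^\beta\circ b_{\alpha\beta}$, with smooth matrices $b_{\alpha\beta}$. Then $AQ=0$ as soon as $\sum_\alpha b_{\alpha\beta}c_\alpha=0$ for all $\beta$. These are $n_2\binom{L+3}{2}$ pointwise linear equations in $n_1\binom{L+2}{2}$ unknowns, so for large $L$ the unknowns are more numerous. On a small disc where the rank is constant there is a smooth nonzero solution. Then $Q\ne0$, and we choose $f$ with compact support in the disc such that $(\xi_0,\dots,\xi_{\mu-1})=Qf\ne0$.

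Let $\xi$ be the product of $\sum_l\theta^l\xi_l/l!$ with a cut-off in $\theta$. Then $\T\xi=O(|\theta|^{\mu-1})$. Moreover $\xi_0\not\equiv0$, since otherwise \eqref{eq:jets} would make all the $\xi_l$ vanish.

Let $\eta=1_\cone\T\xi$. We claim that $\PP\eta\ne0$. Otherwise $\hat\eta(\zeta)\in q_\zeta S_{2s-2}$ for $\zeta\neq0$, so $\eta=\T\xi'$ with $|\hat\xi'|\le C|\hat\eta|/|\zeta|$. Since $\hat\eta$ is bounded and square integrable, $\xi'\in H^1(\R^3)$. On each component of $\R^3\setminus\partial\cone$, the field $\xi'-1_\cone\xi$ is annihilated by $\T$. It is thus a polynomial which is square integrable on an open cone, and so it vanishes. Hence $1_\cone\xi\in H^1(\R^3)$, which contradicts $\xi_0\not\equiv0$.

The distribution $\PP\eta$ is supported in $\ann$, and $\PP$ is formally self-adjoint. We may therefore take $\phi_0=\PP\psi_0$ for a suitable $\psi_0\in C_c^\infty(\ann;S_{2s})$.
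\end{proof}

\section{Gluing with the optimal loss}\label{sec:glue}

We give two gluing theorems. The first holds for every open set and particular weights. The second holds for smooth cones and almost every weight. We then prove that both are optimal.

\begin{theorem}\label{th:open}
Let $\Omega\subset\R^3$ be any nonempty open set, $0<\eps\le1$, $0\le a\le1$ and $k\ge1$. Let
\[
\delta\in\{-\tfrac32,-\tfrac52,\dots,-2s-\tfrac12\},\qquad\lambda=s-\tfrac12+|\delta+s+1| .
\]
Every solution $\phi\in H^k_\delta$ has a shielding $\tphi$ with $[\tphi]_{k,\delta,\lambda}\le C\|\phi\|_{k,\delta}$, where $C$ depends only on $s$ and $k$. In particular, if $|\delta+s+1|\le\frac12$, then $\lambda=\lfloor s\rfloor$ and
\begin{equation}\label{eq:main}
\|\tphi\|_{k,\,\delta+(1-a)(k+\lfloor s\rfloor)}\le C\eps^{-k-\lfloor s\rfloor}\|\phi\|_{k,\delta}.
\end{equation}
\end{theorem}

\begin{proof}
Write $\delta=-\frac32-j$. Then $\lambda=\max(j,2s-1-j)$, and with $\omega=\jx^j\sigma^\lambda$,
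\[
[\tphi]_{k,\delta,\lambda}=\sum_{\ell\le k}\|\omega w^\ell D^\ell\tphi\| .
\]
By Proposition \ref{prop:ABJ}, $\phi=\G\psi$ with $\|D^{2s-1-j}\psi\|\le C\|\phi\|_{k,\delta}$. So $\phi$ is a sum of derivatives of order $j$ of square integrable fields, and $\||D|^{-j}\phi\|\le C\|\phi\|_{k,\delta}$. Also $\phi\in L^2$ and $\Pi\phi=\phi$.

We first shield $\phi$ by a distribution. For $\xi\in C_c^\infty(\R^3;S_{2s-2})$, Proposition \ref{prop:key} gives
\[
\Big|\int\langle\T\xi,\chi\phi\rangle\Big|=\Big|\int\langle\Pi(\chi\T\xi),\phi\rangle\Big|
\le C\|\phi\|_{k,\delta}\sum_{|\alpha|\le2\lambda}\big\|\omega^{-1}w^{|\alpha|}\partial^\alpha\T\xi\big\|_{L^2(N)} .
\]
The integral on the left is therefore a bounded linear functional of the family $(\omega^{-1}w^{|\alpha|}\partial^\alpha\T\xi|_N)_\alpha$. By the Hahn--Banach and Riesz theorems, there are fields $g_\alpha$ which vanish outside $N$ and satisfy $\|g_\alpha\|\le C\|\phi\|_{k,\delta}$, such that for all $\xi$
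\[
\int\langle\T\xi,\chi\phi\rangle=\sum_{|\alpha|\le2\lambda}\int\langle\omega^{-1}w^{|\alpha|}\partial^\alpha\T\xi,g_\alpha\rangle .
\]
In other words, the distribution
\[
u=\chi\phi-\sum_{|\alpha|\le2\lambda}(-\partial)^\alpha\big(\omega^{-1}w^{|\alpha|}g_\alpha\big)
\]
satisfies $\dv u=0$. It equals $\phi$ on $\{\varrho<\frac13\}$ and vanishes on $\{\varrho>\frac23\}$.

We now restore the regularity. With the operators of Lemma \ref{lem:smooth}, set
\[
\tphi=\RR u+\PP(\chi\,\EE\phi).
\]
This is a solution, because $\RR u=u-\PP\EE u$ and $\dv\PP=0$. If $x\in\Omega$, then \eqref{eq:rho} shows that $u=\phi$ near the closed ball of centre $x$ and radius $w(x)/10$. Hence $\tphi=\RR\phi+\PP\EE\phi=\phi$ on $\Omega$. If $x\notin\Omega_w$, then $u$ and $\chi$ vanish near that ball, so $\tphi(x)=0$.

Let $\ell\le k$. By \eqref{eq:R},
\[
\|\omega w^\ell D^\ell\RR u\|\le C\|\omega\phi\|+C\sum_\alpha\|g_\alpha\| .
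\]
By the Leibniz rule and \eqref{eq:E},
\[
\|\omega w^\ell D^\ell\PP(\chi\EE\phi)\|\le C\sum_{i\le\ell+2\mu}\|\omega w^{i-2\mu}D^i\EE\phi\|\le C\sum_{i\le\ell}\|\omega w^iD^i\phi\| .
\]
Since $\omega w^i\le\jx^{j+i}$, both are at most $C\|\phi\|_{k,\delta}$. Finally, \eqref{eq:main} follows from \eqref{eq:norms}.
\end{proof}

\begin{remark}
Let $a=0$. Other weights are treated through the inclusion $H^k_\delta\subset H^k_{-3/2-j}$, using the largest possible $j\le\mu$. If $\delta\le-\frac32-\mu$, the shielding lies in the unweighted space $H^k(\R^3)\subset H^k_{k-3/2}$. If $-\frac52-j<\delta\le-\frac32-j$ with $1\le j<\mu$, it lies in $H^k_{k+2s-2j-5/2}$. For every $\delta\in(-2s-\frac12,-\frac52]$, the resulting weight is strictly smaller than the weight $\delta+k+2s-1$ of \cite{Jou}.
\end{remark}

The condition on the weight disappears if $\Omega_w$ does not connect distant scales.

\begin{corollary}\label{cor:local}
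Suppose that $\jx\le\Lambda\langle y\rangle$ whenever $x$ and $y$ lie in the same component of $\Omega_w$. For all $\delta\notin\Z$ and $k\ge1$, every solution $\phi\in H^k_\delta$ has a shielding which satisfies \eqref{eq:main}, with $C$ depending only on $s$, $k$, $\delta$ and $\Lambda$.
\end{corollary}

\begin{proof}
For $i\geq0$, let $U_i$ be the union of the components of $\Omega_w$ on which $\inf\jx\in[2^i,2^{i+1})$. For $y\in\Omega$, the set $\{x:|x-y|<w(x)\}$ is star-shaped about $y$, because $w$ is $1$-Lipschitz. Hence $(\Omega\cap U_i)_w\subset U_i$.

Write $\phi=\G\psi$ as in Proposition \ref{prop:ABJ}. Choose $\kappa\in C_c^\infty(0,\infty)$ equal to $1$ near $[1,2\Lambda]$, and put $\phi_i=\G(\kappa(2^{-i}\jx)\psi)$. Then $\phi_i=\phi$ on $U_i$, and $\sum_i\|\phi_i\|_{k,\delta}^2\le C\|\phi\|^2_{k,\delta}$. When $U_i\neq\emptyset$, we shield $\phi_i$ around $\Omega\cap U_i$ by Theorem \ref{th:open}, with the weight $-\frac32-\mu$. Both $\phi_i$ and its shielding $\tphi_i$ are supported where $\jx$ is comparable to $2^i$. So \eqref{eq:main} holds for them with the weight $\delta$ as well, uniformly in $i$. We take $\tphi=\sum_i\tphi_i$.
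\end{proof}

\begin{theorem}\label{th:cone}
Let $\Omega$ be an open set which coincides with a smooth cone $\cone$ outside a ball. Let $0\le a<1$, $k\ge1$ and $\delta\notin\mathcal Z$, where $\mathcal Z$ is the discrete set of Lemma \ref{lem:gauge}. Every solution $\phi\in H^k_\delta$ has a shielding
\[
\tphi\in H^k_{\delta+(1-a)(k+\lfloor s\rfloor-1/2)} .
\]
Furthermore, for $\ell\le k-2$,
\[
D^\ell\tphi(x)=O\big(|x|^{\delta-\ell+(1-a)(\ell+\lfloor s\rfloor)}\big)\quad\text{as }|x|\to\infty .
\]
\end{theorem}

For $\delta\in\mathcal Z$, the theorem applies to any slightly larger weight.

\begin{proof}
Let $M=k+2s-1$. By Proposition \ref{prop:ABJ} and Lemma \ref{lem:gauge}, $\phi=\G\psi$ for some $\psi\in H^M_{\delta+2s-1}$ whose derivatives of order less than $\nu$ vanish on $\partial\cone\cap\{|x|>3\}$. The field $\tphi=\G(\chi\psi)$ is a shielding, and it belongs to $H^k_{\rm loc}$.

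Since $a<1$, for $r_0$ large the set $L=(\Omega_w\setminus\Omega)\cap\{|x|>r_0\}$ is given by $0\le\theta<\theta_0$, where $|x|\sin\theta_0=w$. So $\theta_0$ is comparable to $\sigma$. On $L$,
\begin{equation}\label{eq:leibniz}
|D^\ell\tphi|\le C|D^\ell\phi|+C\sum_{b\le\ell+2s-2}w^{\,b-\ell-2s+1}|D^b\psi| .
\end{equation}
Put $F_b=\jx^{b-\delta-2s+1}|D^b\psi|$. Since $2s-1=\mu+\nu$, we can rewrite \eqref{eq:leibniz} as
\begin{equation}\label{eq:F}
\sigma^{\ell+\mu}\jx^{\ell-\delta}|D^\ell\tphi|\le C\sigma^{\ell+\mu}\jx^{\ell-\delta}|D^\ell\phi|+C\sum_{b\le\ell+2s-2}\sigma^{b-\nu}F_b .
\end{equation}

For $b\le M-1$, the Sobolev inequality in the variable $\theta$, on an interval of fixed length, gives
\[
\int_L\sigma^{-1}F_b^2\,\frac{dx}{\jx^3}\le C\int_{\R^3}(F_b^2+F_{b+1}^2)\,\frac{dx}{\jx^3}<\infty .
\]
For $b<\nu$, the field $D^b\psi$ vanishes at $\theta=0$. The Poincar\'e inequality on each arc $0\le\theta<\theta_0$ then gives $\int F_b^2\,d\theta\le C\sigma^2\int F_{b+1}^2\,d\theta$. We iterate this up to $b=\nu$, and use $\sigma\le1$ for $b\ge\nu$. It follows that
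\[
\int_L\sigma^{-1}\big(\sigma^{b-\nu}F_b\big)^2\,\frac{dx}{\jx^3}<\infty\qquad\text{for all }b\le M-1 .
\]
With \eqref{eq:F}, this proves $[\tphi]_{k,\delta,\mu-1/2}<\infty$. The first claim follows from \eqref{eq:norms}.

If $k\ge2$, then $F_b$ is bounded for $b\le M-2$, and in particular for $b=\nu$. Integration in $\theta$ gives $F_b\le C\sigma^{\nu-b}$ on $L$ for $b<\nu$. The right-hand side of \eqref{eq:F} is therefore bounded for $\ell\le k-2$, which is the second claim.
\end{proof}

The lower bounds below apply to all shieldings, however they are constructed.

\begin{theorem}\label{th:sharp}
Let $0<\eps\le1$, $0\le a<1$ and $\delta\in\R$. In each of the following cases there is a smooth solution $\phi\in\bigcap_kH^k_\delta$ which has no shielding in $H^k_{\delta'}$, for any $k\ge0$ and any $\delta'<\delta+(1-a)(k+\lambda)$.
\begin{enumerate}
\item $\lambda=\lfloor s\rfloor-\frac12$, and $\Omega$ is any set as in Theorem \ref{th:cone}. In this case, moreover, no shielding is $O(|x|^{\delta'})$ with $\delta'<\delta+(1-a)\lfloor s\rfloor$.
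\item $\lambda=\lfloor s\rfloor$, and $\Omega$ is a suitable set satisfying the hypothesis of Corollary \ref{cor:local}.
\item $\lambda=2s-1$, $a=0$, $\delta\le\frac12-4s$, and $\Omega=\{x:x_3\in(-\eps,0)+4\eps\Z\}$.
\end{enumerate}
The power of $\eps$ in \eqref{eq:main} is also optimal.
\end{theorem}

\begin{proof}
(1) Let $\xi$ and $\phi_0$ be given by Lemma \ref{lem:test}. Put $R_i=10^i$, $\sigma_i=\eps R_i^{a-1}$, and
\[
\phi(x)=\sum_{i\ge1}i^{-1}R_i^\delta\,\phi_0(x/R_i).
\]
This solution belongs to every $H^k_\delta$. Let $\tphi$ be a shielding, let $R=R_i$ with $i$ large, and put $L=(\Omega_w\setminus\Omega)\cap R\ann$. Testing $\dv\tphi=0$ against $R\,\xi(x/R)$ gives
\begin{equation}\label{eq:flux}
i^{-1}R^{\delta+3}=\Big|\int_L\langle\tphi(x),(\T\xi)(x/R)\rangle\,dx\Big|\le C\sigma_i^{\mu-1}\int_L|\tphi| .
\end{equation}
The volume of $L$ is at most $C\sigma_iR^3$. Hence $\sup_L|\tphi|\ge c\,i^{-1}R^\delta\sigma_i^{-\mu}$, which proves the pointwise statement.

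Since $\tphi$ vanishes beyond the layer, the Poincar\'e inequality across it gives $\|\tphi\|_{L^2(L)}\le C(\sigma_iR)^k\|D^k\tphi\|_{L^2(L)}$. With \eqref{eq:flux} and the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq:lower}
R^{k-3/2}\|D^k\tphi\|_{L^2(L)}\ge c\,i^{-1}R^\delta\,\sigma_i^{1/2-\mu-k}.
\end{equation}
If $\tphi\in H^k_{\delta'}$, the left-hand side is $O(R^{\delta'})$. Letting $i\to\infty$ gives $\delta'\ge\delta+(1-a)(k+\mu-\frac12)$.

\smallskip
(2) We use the same $\xi$ and $\phi$, for the cone $\{x_3<0\}$, and we fill each annulus with parallel layers. Let $w_i$ be the maximum of $w$ on $|x|\le3R_i$. It is comparable to $\sigma_iR_i$. Choose $c_0>0$ such that, for $|t|\le c_0$, the field $\xi(\cdot-te_3)$ is supported in a fixed compact subset of $\ann$ and
\[
\Big|\int_{x_3<t}\langle\phi_0(x),\T\xi(x-te_3)\rangle\,dx\Big|\ge\frac12 .
\]
Let $I_i=\{t\in4w_i\Z:|t|\le c_0R_i\}$, and for $i_0$ large set
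\[
\Omega=\bigcup_{i\ge i_0}\ \bigcup_{t\in I_i}\big\{\tfrac12R_i<|x|<3R_i,\ \ t-w_i<x_3<t\big\}.
\]
Since $w_i/R_i\to0$, each component of $\Omega_w$ stays in a shell $\frac25R_i<|x|<4R_i$. So the hypothesis of Corollary \ref{cor:local} holds.

Let $\tphi$ be a shielding, $R=R_i$ and $t\in I_i$. In $R\ann$, it equals $\phi$ for $t-w_i<x_3<t$ and vanishes for $t+w_i<x_3<t+2w_i$. Therefore the field
\begin{equation}\label{eq:phit}
\phi_t=1_{\{x_3<t\}}\,\phi+1_{\{t<x_3<t+w_i\}}\,\tphi
\end{equation}
satisfies the constraint in $R\ann$. We test it against $R\,\xi((x-te_3)/R)$. Let $L_t$ be the union of the vertical segments from height $t$ to height $t+w_i$ which meet the support of this test field. The argument of (1) gives \eqref{eq:lower} with $L_t$ in place of $L$. The $L_t$ are disjoint, and there are at least $c/\sigma_i$ of them. Summing the squares,
\[
R^{k-3/2}\|D^k\tphi\|_{L^2(R\ann)}\ge c\,i^{-1}R^\delta\,\sigma_i^{-\mu-k}.
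\]
This proves (2). The inequality only requires $\sigma_i$ to be small, and $c$ does not depend on $\eps$. Fixing $i$ and letting $\eps\to0$ shows that the factor $\eps^{-k-\mu}$ in \eqref{eq:main} cannot be improved.

\smallskip
(3) The spinor $X^{2s}$ has norm $1$ and is orthogonal to $q_{e_3}S_{2s-2}=XYS_{2s-2}$. By Proposition \ref{prop:ABJ}(1), it is the image of some $v\in S_{2s}$ under the coefficient of $\partial_3^{2s-1}$ in $\G$. Set
\[
f(x)=\frac{\jx^{\delta+2s-1}}{\ln(2+|x|^2)},\qquad\phi=\G(fv),\qquad F(x_3)=\int_{\R^2}f\,dx_1dx_2 .
\]
Then $\phi$ belongs to every $H^k_\delta$. Our assumption implies $\delta+2s+1<0$, so $F$ is finite and $F^{(l)}(x_3)=o(|x_3|^{-l})$ at infinity. Horizontal derivatives integrate to zero, so $\int_{\R^2}\langle\phi,X^{2s}\rangle\,dx_1dx_2=F^{(2s-1)}$. Integrating by parts in $x_3$, we find for $t\ge2$
\begin{equation}\label{eq:moment}
\Big|\int_{x_3<t}(x_3-t)^{2s-2}\langle\phi,X^{2s}\rangle\Big|=(2s-2)!\,F(t)\ge c\,\frac{t^{\delta+2s+1}}{\ln t}.
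\end{equation}

Suppose that $\tphi\in H^k_{\gamma+k}$ is a shielding, with $\gamma<\delta+2s-1$. In particular $\gamma<-2s-\frac12$. For $t\in4\eps\Z$ with $t\ge2$, put
\[
L_t=\{t<x_3<t+\eps\},\qquad m_t=\|\jx^{-\gamma-3/2}\tphi\|_{L^2(L_t)} .
\]
The Poincar\'e inequality in $x_3$ gives $\sum_tm_t^2<\infty$. The field $\phi_t$ of \eqref{eq:phit}, with $\eps$ in place of $w_i$, is a solution on $\R^3$. Consider
\[
\xi=\frac{(x_3X)^{2s-1}-K_1^{2s-1}}{(2s-1)\,Y}.
\]
The numerator is divisible by $Y$, so $\xi$ is an $S_{2s-2}$-valued polynomial of degree $2s-1$ in $x$. Since $\T K_1=0$, it satisfies $\T\xi=x_3^{2s-2}X^{2s}$.

We test $\dv\phi_t=0$ against $\kappa(x/R)\,\xi(x-te_3)$, where $\kappa\in C_c^\infty(\R^3)$ equals $1$ near the origin. The terms containing $D\kappa$ are $O(R^{\delta+2s+1})$ in $\{x_3<t\}$. In $L_t$ they are $O(R^{\gamma+2s+1/2})$, by the Cauchy--Schwarz inequality. Both tend to $0$ as $R\to\infty$. The left-hand side of \eqref{eq:moment} therefore equals
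\[
\Big|\int_{L_t}(x_3-t)^{2s-2}\langle\tphi,X^{2s}\rangle\Big|\le m_t\Big(\int_{L_t}\jx^{2\gamma+3}\Big)^{1/2}\le Cm_t\,t^{\gamma+5/2}.
\]
Hence $m_t^2\ge c\,t^{2(\delta+2s-1-\gamma)-1}(\ln t)^{-2}$. This contradicts $\sum_tm_t^2<\infty$.
\end{proof}

\begin{remark}
Let $a=0$ and let $\Omega=\{t_1<x_3<t_2\}$ be a slab. If $\tphi_1$ and $\tphi_2$ shield $\phi$ around the half-spaces $\{x_3>t_1\}$ and $\{x_3<t_2\}$, then $\tphi_1+\tphi_2-\phi$ shields it around $\Omega$. Conversely, a shielding around $\Omega$ gives one around a half-space, as in \eqref{eq:phit}. Since the weighted spaces are invariant under translations, Theorems \ref{th:cone} and \ref{th:sharp}(1) hold for slabs.

For $s=2$, solutions are complex transverse traceless tensors, and one may take real and imaginary parts. If $D^\ell\phi=O(|x|^{-1-\ell})$ for $\ell\le2$, then for each $\eta>0$ there is a shielding which is $O(|x|^{1+\eta})$. In general there is none which is $O(|x|^{1-\eta})$.
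\end{remark}

\appendix
\section{Construction of the smoothing operators}

We prove Lemma \ref{lem:smooth} by truncating a fundamental solution at the scale $w$. Let $E=c|x|^{2\mu-3}$ be the fundamental solution of $(-\Delta)^\mu$ on $\R^3$. Let $B=\T\mathcal F$ be the operator of order $2\mu-1$ in \eqref{eq:P}, for $n=2s$. The matrix $BE$ is homogeneous of degree $-2$. Choose $\kappa\in C_c^\infty(B(0,\frac1{10}))$ equal to $1$ on $B(0,\frac1{20})$. Let $\EE$ and $\EE'$ be the operators with kernels
\[
\kappa\Big(\frac{x-y}{w(x)}\Big)E(x-y)\qquad\text{and}\qquad\kappa\Big(\frac{x-y}{w(x)}\Big)(BE)(x-y).
\]
They are properly supported pseudodifferential operators, so they act on distributions. Define
\[
\RR=1-\PP\EE-\EE'\dv .
\]
Then $\RR u=u-\PP\EE u$ when $\dv u=0$.

Since $\PP+B\dv=(-\Delta)^\mu$, the kernel of $\RR$ vanishes for $|x-y|<w(x)/20$. It is therefore smooth, and supported where $|x-y|$ is comparable to $w(x)$. The homogeneity of $E$ and the bounds on the derivatives of $w$ give
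\[
|\partial_x^\beta\partial_y^\alpha\RR(x,y)|\le C\,w(x)^{-3-|\alpha|-|\beta|}.
\]
On the support of the kernel, $w$ and $\omega$ take comparable values at $x$ and $y$. Integration by parts in $y$ and Schur's test give \eqref{eq:R}.

For \eqref{eq:E}, fix $x_0$, put $w_0=w(x_0)$, and rescale lengths by $w_0$. For $x\in B(x_0,w_0/10)$, the rescaled kernel of $w_0^{-2\mu}\EE$ differs from $(\kappa E)(x-y)$ by a smooth kernel with uniformly bounded derivatives. Convolution with $\kappa E$ maps $H^\ell$ to $H^{\ell+2\mu}$, because $(-\Delta)^\mu(\kappa E)$ differs from the Dirac mass by a test function. Scaling back,
\[
\sum_{i\le\ell+2\mu}w_0^{i-2\mu}\|D^i\EE u\|_{L^2(B(x_0,w_0/10))}\le C\sum_{i\le\ell}w_0^i\|D^iu\|_{L^2(B(x_0,w_0/2))}.
\]
We square this inequality, multiply by $\omega(x_0)^2w_0^{-3}$ and integrate in $x_0$. This gives \eqref{eq:E}. \qed

\begin{thebibliography}{99}

\bibitem{AV} M. S. Agranovich and M. I. Vishik, \emph{Elliptic problems with a parameter and parabolic problems of general type}, Russian Math. Surveys 19 (1964), no. 3, 53--157.

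\bibitem{ABJ} L. Andersson, T. B\"ackdahl and J. Joudioux, \emph{Hertz potentials and asymptotic properties of massless fields}, Comm. Math. Phys. 331 (2014), 755--803; arXiv:1303.4377.

\bibitem{ACR} S. Aretakis, S. Czimek and I. Rodnianski, \emph{The characteristic gluing problem for the Einstein equations and applications}, Duke Math. J. 174 (2025), 355--402.

\bibitem{Bar} R. Bartnik, \emph{The mass of an asymptotically flat manifold}, Comm. Pure Appl. Math. 39 (1986), 661--693.

\bibitem{BC} R. Beig and P. T. Chru\'sciel, \emph{Shielding linearised gravity}, arXiv:1701.00486.

\bibitem{CS} A. Carlotto and R. Schoen, \emph{Localizing solutions of the Einstein constraint equations}, Invent. Math. 205 (2016), 559--615.

\bibitem{CK} D. Christodoulou and S. Klainerman, \emph{Asymptotic properties of linear field equations in Minkowski space}, Comm. Pure Appl. Math. 43 (1990), 137--199.

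\bibitem{Cor} J. Corvino, \emph{Scalar curvature deformation and a gluing construction for the Einstein constraint equations}, Comm. Math. Phys. 214 (2000), 137--189.

\bibitem{Del} E. Delay, \emph{Smooth compactly supported solutions of some underdetermined elliptic PDE, with gluing applications}, arXiv:1003.0535.

\bibitem{Gro} M. Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem{Hin} P. Hintz, \emph{Underdetermined-elliptic PDE on asymptotically Euclidean manifolds, and generalizations}, arXiv:2302.12904.

\bibitem{IMOT} P. Isett, Y. Mao, S.-J. Oh and Z. Tao, \emph{Integral formulas for under/overdetermined differential operators via recovery on curves and the finite-dimensional cokernel condition I: General theory}, arXiv:2509.04617.

\bibitem{Jou} J. Joudioux, \emph{Gluing for the constraints for higher spin fields}, arXiv:1704.01084.

\bibitem{LL} B. Le Floch and P. G. LeFloch, \emph{Optimal shielding for Einstein gravity}, arXiv:2402.17598.

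\bibitem{LM} R. B. Lockhart and R. C. McOwen, \emph{Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 12 (1985), 409--447.

\bibitem{MaTo} G. Mack and I. Todorov, \emph{Irreducibility of the ladder representations of $U(2,2)$ when restricted to the Poincar\'e subgroup}, J. Math. Phys. 10 (1969), 2078--2085.

\bibitem{MT} Y. Mao and Z. Tao, \emph{Localized initial data for Einstein equations}, arXiv:2210.09437.

\bibitem{Mar} A. Martinian, \emph{Initial data gluing for asymptotically hyperbolic spacetimes}, arXiv:2610.33372.

\bibitem{PR} R. Penrose and W. Rindler, \emph{Spinors and space-time}, vol. 2, Cambridge University Press, 1986.

\end{thebibliography}

\end{document}
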